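# A short proof of the Naves–Shepherd theorem on Gomory–Hu subtrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naves and Shepherd proved that a graph with terminals always has a Gomory–Hu tree occurring as a minor if and only if it has no terminal-$K_{2,3}$ minor. Their proof goes through a structure theorem, the two-paths theorem and planar embeddings. We give a direct proof that uses none of these. Once ties are broken, deleting at most two edges of a Gomory–Hu tree splits the graph into connected parts. A minimal separator made of branches of the tree therefore has at least three members, and it exhibits the $K_{2,3}$. The same argument characterizes exactly when the bags of the tree can also be taken connected.

## 1. Definitions and results

Throughout, $G=(V,E)$ is a finite simple connected graph and $Z\subseteq V$ is a nonempty set of *terminals*. A nonempty vertex set is *connected* if it induces a connected subgraph. Two disjoint sets are *adjacent* if an edge joins them. Given capacities $c:E\to\mathbb R_{\ge0}$, we write $c(X)$ for the total capacity of the edges with exactly one end in $X$.

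A *Gomory–Hu (GH) tree* is a tree $T$ on $Z$, together with a partition of $V$ into *bags* $B(z)\ni z$ for $z\in Z$, with the following property. For a subtree $R$, let $B(R)$ be the union of its bags. Then for every $st\in E(T)$, the sets $B(R)$ and $B(R')$ given by the two components $R,R'$ of $T-st$ form a minimum $s$–$t$ cut of $G$. We call these sets the *sides* of $st$. A GH tree always exists ([2]; see [4, §15.4]).

The next definitions are from [3]. The tree $T$ is a *bag minor* if all bags are connected and $B(s),B(t)$ are adjacent for every $st\in E(T)$. It is a *weak bag minor* if this holds after deleting some non-terminals. Let the *core* $C(z)$ be the vertex set of the component of $G[B(z)]$ containing $z$. Then $T$ is a weak bag minor exactly when $C(s),C(t)$ are adjacent for every $st\in E(T)$.

The pair $(G,Z)$ has the *(weak) GH minor property* if every connected subgraph $G'$ meeting $Z$, with terminals $Z\cap V(G')$ and any capacities, has a GH tree that is a (weak) bag minor of $G'$. Our counterexamples are spanning subgraphs with positive capacities, so restricting the definition to these changes nothing.

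A *model* $(A,D;X_1,X_2,X_3)$ of $K_{2,3}$ consists of five disjoint connected sets such that $A$ and $D$ are both adjacent to every $X_i$. The model is

- *terminal* (a terminal-$K_{2,3}$ minor) if all five sets contain terminals;
- *almost terminal* if $A,X_1,X_2,X_3$ contain terminals, whether or not $D$ does.

A block $L$ of $G$ is a *4-terminal block* if contracting all edges outside $L$ leaves exactly four terminals. Here a contracted set counts as a terminal if it contains one.

We prove the main theorem of [3] in its full form (Theorem 2, as stated in Section 5 there), together with its all-terminal case (Theorem 1 there).

**Theorem A (Naves–Shepherd).**

1. $(G,Z)$ has the weak GH minor property if and only if it has no terminal model.
2. If $(G,Z)$ has no terminal model and no 4-terminal block, then it has the GH minor property.

**Corollary B (Naves–Shepherd).** Every capacitated connected subgraph $G'$ of $G$ has a GH tree on $V(G')$ that is a subgraph of $G'$ if and only if every block of $G$ is outerplanar or $K_4$.

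### Previous work

The only previous proof I know is that of Naves and Shepherd [3]. They first show that a 2-connected graph with at least five terminals and no terminal model is a subgraph of a "$Z$-web". This takes a series of rooted-minor arguments and the two-paths theorem of Seymour, Shiloach and Thomassen. They then replace the 3-separated parts of the web by cut-preserving gadgets and argue in a planar embedding, reducing to a separately proved theorem on outerplanar graphs. Cut vertices and instances with at most four terminals need further arguments.

### What is new

The proof below finds the forbidden minor directly in the GH tree. The hard direction of Theorem A(1) consists of Lemma 1, Lemma 2 and Proposition 3(a). Its only outside input is the existence of GH trees. It uses no structure theory, planarity, block decomposition or case distinction on $|Z|$. Theorem A(2) needs one more lemma, which uses Menger's theorem.

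The proof also sharpens the sufficient condition in Theorem A(2) to a characterization, which is not in [3].

**Theorem C.** $(G,Z)$ has the GH minor property if and only if it has no almost terminal model.

The tie-breaking and the two cut counts in Lemma 1 are standard, and they also appear in [3]. Section 3 carries out a construction sketched there. The new steps are to combine the two counts into one connectivity statement valid in every graph, and to apply a minimal-separator argument to it. The structure theorem of [3] and its multiflow corollary are separate results, which we neither use nor reprove.

## 2. Finding the minor

Call $c$ *generic* if it is positive and distinct edge sets have distinct capacities. For any $c$, adding $\varepsilon 2^i$ to the capacity of the $i$th edge, with $\varepsilon>0$ small, gives generic capacities and preserves all strict inequalities between cuts. A GH tree for the new capacities is therefore a GH tree for $c$.

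In this section $c$ is generic and $T$ is a GH tree. In particular, each pair of vertices has a unique minimum cut.

The *branches* of a subtree $R$ of $T$ are the sets $B(K)$, where $K$ is a component of $T-V(R)$. There is one for each edge of $T$ leaving $R$. They partition $V\setminus B(R)$, and each contains a terminal.

**Lemma 1.** If a subtree $R$ has at most two branches, then $B(R)$ is connected.

*Proof.* If there is no branch, then $B(R)=V$. Otherwise, suppose that $B(R)$ splits into nonempty non-adjacent sets $P$ and $Q$. Let $sx$ be an edge of $T$ with $s$ in $R$ and $x$ in a branch $X$. We may assume $s\in P$.

If $X$ is the only branch, then $P$ separates $s$ from $x$ and $c(P)=c(X)-c(Q)<c(X)$, a contradiction.

So let $ty$ be the other edge leaving $R$, with $t$ in $R$ (possibly $t=s$) and $y$ in the other branch $Y$. The sets $X,Y,P,Q$ partition $V$, and no edge joins $P$ to $Q$.

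- If $t\in P$, then $X\cup Q$ separates $x$ from $s$, the set $Y\cup Q$ separates $y$ from $t$, and
$$c(X\cup Q)+c(Y\cup Q)=c(X)+c(Y).$$
- If $t\in Q$, then $P$ separates $s$ from $x$, the set $Q$ separates $t$ from $y$, and
$$c(P)+c(Q)\le c(X)+c(Y).$$

Both cases are impossible, because $X$ gives the unique minimum $s$–$x$ cut and $Y$ gives the unique minimum $t$–$y$ cut. ∎

Now let $R$ be any subtree. A component of $T-V(R)$ is a subtree with one branch. Removing at most two such components from $T$ leaves a subtree with at most two branches. So Lemma 1 gives:

> $(*)$ Every branch of $R$ is connected, and deleting at most two branches of $R$ from $G$ leaves a connected graph.

The second lemma does not involve capacities. Suppose that some edges of $G$, possibly none, are made one-way. Call a walk *legal* if it respects these directions. For fixed vertices $u,v$, a family of vertex sets is *separating* if every legal walk from $u$ to $v$ meets one of its members.

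**Lemma 2.** Let $\mathcal F$ be a separating family of disjoint connected sets avoiding $u$ and $v$. If no subfamily of size at most two is separating, then there is a model $(A,D;X_1,X_2,X_3)$ with $u\in A$, $v\in D$ and $X_1,X_2,X_3\in\mathcal F$.

*Proof.* Replace $\mathcal F$ by a minimal separating subfamily. It has at least three members. In $G-\bigcup\mathcal F$, let $A$ be the set of vertices legally reachable from $u$, and let $D$ be the set of vertices from which $v$ is legally reachable. Both sets are connected, and they are disjoint because $\mathcal F$ is separating.

For each $X\in\mathcal F$, minimality gives a legal walk from $u$ to $v$ that meets $X$ and no other member. The vertex just before its first visit to $X$ is in $A$, and the vertex just after its last visit is in $D$. So any three members of $\mathcal F$ complete the model. ∎

**Proposition 3.**

(a) If $st\in E(T)$ and the cores $C(s),C(t)$ are not adjacent, then there is a terminal model.

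(b) If some bag is not connected, then there is an almost terminal model.

*Proof.* (a) Let $S\ni s$ and $U\ni t$ be the sides of $st$. Make the edges between them one-way, from $S$ to $U$. We apply Lemma 2 with $u=s$, $v=t$ and $\mathcal F$ the branches of the one-edge subtree $st$. These are connected by $(*)$.

A legal walk from $s$ to $t$ avoiding all branches would run inside $B(s)$, cross to $B(t)$, and stay there. Its crossing edge would join $C(s)$ to $C(t)$. Hence $\mathcal F$ is separating.

Let $F$ be a union of at most two branches. One of the two sides contains at most one of them. By symmetry (exchange $s,t$ and reverse all directions), let this side be $U$. Then $U\setminus F$ is connected by Lemma 1, since its subtree has the branch $S$ and at most one other. Also $G-F$ is connected by $(*)$. Follow a path from $s$ to $t$ in $G-F$ until it first enters $U$, and then continue to $t$ inside $U\setminus F$. This walk is legal and avoids $F$.

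So Lemma 2 gives a model. It is terminal because $s$ and $t$ are terminals and every branch contains one.

(b) Let $v\in B(s)\setminus C(s)$, and make no edge one-way. The branches of the one-vertex subtree $s$ separate $s$ from $v$. By $(*)$ they are connected, and no subfamily of size at most two is separating. Apply Lemma 2 with $u=s$. ∎

**Sufficiency in Theorems A(1) and C.** Given a capacitated connected subgraph $G'$, perturb its capacities as above and take a GH tree. A model in $G'$ is a model in $G$. If $G$ has no terminal model, the tree is a weak bag minor by Proposition 3(a). If $G$ has no almost terminal model, then in addition every bag equals its core by Proposition 3(b), so the tree is a bag minor. ∎

## 3. Necessity

Disjoint connected sets in a connected graph can be *grown* into a partition into connected sets: repeatedly add an unused vertex to a set adjacent to it. So we may assume that the five sets of a model partition $V$. For each of the six required adjacencies we fix one edge, called a *link*.

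**Necessity in Theorems A(1) and C.** Let $(A,D;X_1,X_2,X_3)$ be an almost terminal model partitioning $V$. Let $G'$ consist of the edges inside the five sets, with capacity 4, and the six links, with capacity 1. Call the four sets $A\cup D,X_1,X_2,X_3$ *classes*. In $G'$:

1. A cut of capacity at most 2 splits no class. Indeed, splitting one of the five sets costs at least 4, and separating $A$ from $D$ costs at least 3.
2. Vertices in different classes are separated by some $X_i$, and $c(X_i)=2$.

Let $T$ be any GH tree of $G'$. Call an edge of $T$ *light* if its cut has capacity at most 2. Delete the light edges, and let $R$ be a resulting subtree that contains a terminal of $A$.

The set $B(R)$ is an intersection of sides of light edges, so by (1) it is a union of classes. By (2), every tree edge between different classes is light, so all terminals of $B(R)$ lie in $A\cup D$. Since each $X_i$ contains a terminal, it follows that
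$$B(R)=A\cup D.$$

But $A$ and $D$ are not adjacent in $G'$. So $B(R)$ is not connected, and $T$ is not a bag minor. If the model is terminal, then the union of the cores of the vertices of $R$ meets both $A$ and $D$. This union is then not connected either, so $T$ is not even a weak bag minor. ∎

Theorems A(1) and C are now proved.

## 4. Four-terminal blocks

Theorem A(2) follows at once from Theorem C and the next lemma.

**Lemma 4.** If $(G,Z)$ has an almost terminal model but no terminal model, then it has a 4-terminal block.

*Proof.* Take an almost terminal model $(A,D;X_1,X_2,X_3)$ partitioning $V$. Then $D$ contains no terminal. Any two edges of $K_{2,3}$ lie on a common cycle, and hence so do any two links in $G$. So all links lie in one 2-connected block $L$, which meets all five sets.

For $v\in V$, let $\pi(v)$ be the unique vertex of $L$ in the component of $G-E(L)$ containing $v$. We must show that $|\pi(Z)|=4$. Every path from $v$ to $L$ contains $\pi(v)$, so $v$ and $\pi(v)$ lie in the same set of the model. Hence $|\pi(Z)|\ge4$.

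Suppose $|\pi(Z)|\ge5$. Then some set $W\neq D$ of the model contains terminals $z,z'$ with $\pi(z)\ne\pi(z')$. By Menger's theorem, $L$ has two disjoint paths from $\{\pi(z),\pi(z')\}$ to $V(L)\setminus W$. Extend them in $G-E(L)$ to disjoint paths starting at $z$ and $z'$. Grow their initial segments in $W$ into a partition of $W$ into two connected parts. Each part contains a terminal and has a neighbour outside $W$.

At most three links meet $W$, so one part, $P$, meets at most one link. Let $W^*$ be the set at the other end of that link. If there is no such link, let $W^*$ be any of the other four sets that is adjacent to $P$.

Remove $P$ from $W$, keeping the names of the five sets. Now $P$ is adjacent to both $W$ and $W^*$. All required adjacencies of the model survive, except possibly one between $W$ and $W^*$. Up to renumbering the $X_i$, there are three cases.

| The pair $\{W,W^*\}$ | Terminal model |
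|---|---|
| contains $D$ | $(A,\ D\cup P;\ X_1,\ X_2,\ X_3)$ |
| is $\{A,X_1\}$ | $(A,\ D\cup X_1;\ P,\ X_2,\ X_3)$ |
| is $\{X_1,X_2\}$ | $(X_1,\ X_2;\ P,\ A,\ D\cup X_3)$ |

Each case contradicts the hypothesis. ∎

## 5. The all-terminal case

**Proof of Corollary B.** When $Z=V$, all bags are singletons, so a weak bag minor is just a subgraph. By Theorem A(1), the stated property holds exactly when $G$ has no $K_{2,3}$ minor. Since $K_{2,3}$ is 2-connected and has maximum degree 3, this means that no block contains a subdivision of $K_{2,3}$.

The rest is a standard translation, also used in [3]. A graph is outerplanar if and only if it contains no subdivision of $K_4$ or $K_{2,3}$ [1]. So outerplanar blocks contain no subdivision of $K_{2,3}$, and neither does $K_4$, which has only four vertices.

Conversely, let $L$ be a non-outerplanar block with no subdivision of $K_{2,3}$. Then $L$ contains a subdivision of $K_4$. Every proper subdivision of $K_4$ contains a subdivision of $K_{2,3}$, so $L$ contains $K_4$ itself. By 2-connectivity, a fifth vertex of $L$ would lie on a path that joins two vertices of this $K_4$ and avoids the other two. That would give a proper subdivision of $K_4$. Hence $L=K_4$. ∎
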